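\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\BL{\operatorname{BL}}
\newcommand\BLset{\operatorname{BL_{set}}}
\newcommand\ABL{\operatorname{ABL}}
\newcommand\Gap{\operatorname{Gap}}
\newcommand\type{\operatorname{type}}
\newcommand\ran{\operatorname{ran}}
\newcommand\bB{\mathbf{B}}
\newcommand\bc{\mathbf{c}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
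\newcommand\bJ{\mathbf{J}}

\begin{document}

\title{The gap in the adjoint Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Tao bounded the adjoint Brascamp--Lieb constant by a power of the Brascamp--Lieb constant. We determine the logarithm of the loss in this bound, up to factors that do not depend on the linear maps: it is comparable to the largest commutator of the projections in the geometric model of the datum. In particular, the bound is an equality precisely when there is a complete flag of critical subspaces. The same results hold for the Brascamp--Lieb inequality restricted to indicator functions. As an application we improve the constants in the reverse $L^p$ inequalities for the X-ray transform and its higher-dimensional analogues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each Brascamp--Lieb inequality \cite{BL} gives rise to a family of adjoint inequalities, discovered by Bennett and Tao \cite{BT}, which control a function below $L^1$ by its marginals. On discrete groups the best adjoint constant is exactly a power of the Brascamp--Lieb constant. On Euclidean spaces that power is only an upper bound, and our aim is to measure how much it loses.

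\begin{definition}[Forward and adjoint constants]
A \emph{datum} $(\bB,\bc)$ consists of linear surjections $B_i\colon\R^d\to\R^{d_i}$ with $d_i\ge1$, and exponents $c_i>0$, for $1\le i\le k$. We write $\BL=\BL(\bB,\bc)$ for the least constant such that
\begin{equation}\label{bl}
\int_{\R^d}\prod_{i=1}^k g_i(B_ix)^{c_i}\,dx\le \BL\prod_{i=1}^k\Bigl(\int_{\R^{d_i}}g_i\Bigr)^{c_i}
\end{equation}
for all integrable $g_i\ge0$, and $\BLset$ for the least constant when the $g_i$ are indicator functions. Given $0<p<1$ and weights $\theta_i>0$ with sum $1$, define $p_i\in(0,1)$ by $c_i(\frac1p-1)=\theta_i(\frac1{p_i}-1)$. Then $\ABL=\ABL(\bB,\bc,\theta,p)$ is the least constant such that
\begin{equation}\label{abl}
\|f\|_p\le\ABL\prod_{i=1}^k\|(B_i)_*f\|_{p_i}^{\theta_i}
\end{equation}
for all measurable $f\ge0$ on $\R^d$, where $(B_i)_*f$ is the density of the image of $f\,dx$ under $B_i$.
\end{definition}

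We assume throughout that $\BL<\infty$. By \cite{BCCT}, this means that
\begin{equation}\label{fin}
\dim V\le\sum_{i}c_i\dim(B_iV)
\end{equation}
for all subspaces $V\subseteq\R^d$, with equality for $V=\R^d$. A subspace giving equality is called \emph{critical}. Taking $V=\ker B_i$ shows that $c_i\le1$. We use Lieb's theorem \cite{Lieb} in the form (see \cite[Section 4]{BT})
\begin{equation}\label{lieb}
\BL^2=\sup_{A>0}\frac{\det A}{\prod_i\det(B_iAB_i^*)^{c_i}},
\end{equation}
the supremum being over positive definite matrices.

The main Euclidean result of Bennett and Tao \cite[Theorem 1.11]{BT} is that
\begin{equation}\label{bt}
\kappa\,\BL^{\frac1p-1}\le\ABL\le\BL^{\frac1p-1},\qquad \kappa\coloneqq p^{-\frac d{2p}}\prod_ip_i^{\frac{\theta_id_i}{2p_i}},
\end{equation}
the left side being the best constant for gaussian $f$. They proved that the first inequality is strict outside degenerate cases. The second is an equality for the Loomis--Whitney inequality, and they showed \cite[Theorem 7.2]{BT} that it is strict for \emph{gaussian-stable} data, meaning those for which all near-extremizers of \eqref{bl} are nearly gaussian. Gaussian stability was established for Young's inequality by Christ \cite{Christ}, and whenever $\frac12<c_i<1$ for all $i$ by Bennett and Christ \cite{BC}. Following work of Ammari \cite{Ammari} on extremizable data, Ammari and Figalli \cite{AF} proved that it holds exactly when no two nested critical subspaces differ in dimension by one. The resulting criterion for strictness is sufficient but, as we shall see, not necessary, and it does not estimate the loss.

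\subsection{The size of the gap}

We measure the loss by the non-negative quantities
$$\Gap_p\coloneqq\log\BL-\frac p{1-p}\log\ABL,\qquad \Gap_0\coloneqq\log\BL-\log\BLset .$$
They turn out to be governed by the following invariant. Here $\|\cdot\|$ is the operator norm.

\begin{definition}[Geometric models]\label{model-def}
A \emph{position} of $\bB$ is a tuple $\bP=(P_1,\dots,P_k)$ of orthogonal projections on $\R^d$ such that $\ker P_i=g(\ker B_i)$ for all $i$, for some $g\in GL_d(\R)$. A tuple of orthogonal projections is \emph{geometric} if $\sum_ic_iP_i=I$. A \emph{geometric model} of $(\bB,\bc)$ is a geometric tuple $\bP$ that is a limit of positions of $\bB$. For such a model we set
$$\Delta=\Delta(\bB,\bc)\coloneqq\max_{i,j}\|P_iP_j-P_jP_i\|.$$
\end{definition}

A geometric model always exists and is unique up to orthogonal conjugation (Proposition \ref{model}), so $\Delta$ is well defined. A geometric datum is its own model. A geometric tuple of commuting projections will be called a \emph{Finner tuple}, since in a common eigenbasis \eqref{bl} becomes Finner's inequality \cite{Finner}.

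\begin{theorem}[Main theorem, adjoint case]\label{main}
There is a constant $C\ge1$, depending only on $d,\bc,\theta$, such that for every datum with $\BL<\infty$ and every $0<p<1$,
$$C^{-1}(1-p)\Delta\le\Gap_p\le C\min(\Delta,1-p).$$
Equivalently,
$$\Bigl(e^{-C\min(\Delta,1-p)}\BL\Bigr)^{\frac1p-1}\le\ABL\le\Bigl(e^{-(1-p)\Delta/C}\BL\Bigr)^{\frac1p-1}.$$
\end{theorem}

\begin{theorem}[Main theorem, indicator case]\label{main-set}
There is a constant $C\ge1$, depending only on $d,\bc$, such that $C^{-1}\Delta\le\Gap_0\le C\Delta$ for every datum with $\BL<\infty$.
\end{theorem}

\begin{remark}\label{sharp-rem}
Theorem \ref{main} gives the exact order of $\Gap_p$ in each of $\bB$ and $p$. For $p\le p_0<1$ the gap is comparable to $\Delta$, uniformly in $\bB$ and $p$. For a fixed datum with $\Delta>0$ it is comparable to $1-p$ on all of $(0,1)$. The two bounds do not match when $\Delta$ and $1-p$ tend to zero together; see Question \ref{joint}. The estimate $\Gap_p\le C(1-p)$ is simply read off from \eqref{bt}, and the new content lies in the two estimates involving $\Delta$.
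\end{remark}

In particular we can decide, for every datum, whether the upper bound in \eqref{bt} is the sharp constant.

\begin{corollary}[Equality criterion]\label{crit}
For any $\theta$ and any $0<p<1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\ABL=\BL^{\frac1p-1}$.
\item[(ii)] $\BLset=\BL$.
\item[(iii)] The geometric model is a Finner tuple.
\item[(iv)] There are critical subspaces $V_1\subset\dots\subset V_d=\R^d$ with $\dim V_j=j$.
\end{itemize}
\end{corollary}

\begin{example}[Two frames in the plane]
Take the projections onto the axes of two orthonormal bases of $\R^2$ at angle $\phi$, with all $c_i=\frac12$. This datum is geometric, so $\BL=1$, and $\Delta=\frac12|\sin2\phi|$. For fixed $p$ and $\theta$, the quantity $-\log\ABL$ is therefore comparable to $|\sin2\phi|$. Thus $\ABL$ is not determined by $\BL$, the exponents and the dimensions, and it is not differentiable in $\bB$.
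\end{example}

\begin{example}[Variants of Young's inequality]
The maps $x,y,x+y,z$ on $\R^3$ with exponents $\frac23,\frac23,\frac23,1$ form a datum that is not gaussian-stable, since $g_4$ is arbitrary in an extremizer. Its only critical line is the $z$-axis, which lies in no critical plane, so the upper bound in \eqref{bt} is strict. For the maps $x,y,x+y$ on $\R^2$ with exponents $\frac12,1,\frac12$ the $x$-axis is critical. Here the bound is an equality, although no position is a Finner tuple.
\end{example}

\begin{remark}[Related work]
Exact equality in \eqref{bl} was analysed by Barthe \cite{Barthe} in rank one and by Valdimarsson \cite{Vald} in general. The stability theorems of \cite{Ammari,AF} locate near-extremizers for a fixed datum, with constants depending on that datum. For Finner data, Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY} showed that near-extremal sets are close to boxes. Theorem \ref{main-set} is a stability statement about the \emph{maps}: a tuple of sets within a factor $1-\delta$ of equality forces the model to commute up to $O(\delta)$. Our proof does not use any of these results.
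\end{remark}

In Section \ref{sec-sets} we compare $\Gap_p$ with $\Gap_0$. Section \ref{sec-layers} contains the main argument, which recovers an approximate Finner structure from the boundary of a near-extremal set. Section \ref{sec-models} relates this structure to $\Delta$ and completes the proofs. Section \ref{sec-xray} gives the application to tomography, and Section \ref{sec-q} lists what remains open.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Such constants, and the meaning of ``small'', depend only on $d$ and $\bc$, and in Section \ref{sec-sets} also on $\theta$. For $S\subseteq\{1,\dots,k\}$ we put $c(S)\coloneqq\sum_{i\in S}c_i$, and we set $\sigma\coloneqq\sum_ic_i$. Since $\sum_ic_id_i=d$, we have $\sigma\ge1$, with equality only if every $d_i$ equals $d$.

\section{From adjoint inequalities to indicator functions}\label{sec-sets}

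This section is devoted to the following comparison.

\begin{proposition}\label{compare}
We have $(1-p)\Gap_0\lesssim\Gap_p\le\Gap_0$ and $\Gap_p\lesssim1-p$.
\end{proposition}

Put $\lambda\coloneqq\frac p{1-p}$ and $\lambda_i\coloneqq\frac{p_i}{1-p_i}$, so that $c_i\lambda_i=\theta_i\lambda$. For sets $E_i\subseteq\R^{d_i}$ of finite positive measure we always write $\Omega\coloneqq\bigcap_iB_i^{-1}E_i$. Thus $\BLset$ is the supremum of $|\Omega|/\prod_i|E_i|^{c_i}$.

We start with the upper bounds. The function $(B_i)_*1_\Omega$ has integral $|\Omega|$ and vanishes off $E_i$, so $\|(B_i)_*1_\Omega\|_{p_i}\le|\Omega||E_i|^{1/\lambda_i}$ by H\"older's inequality. Inserting $f=1_\Omega$ in \eqref{abl} gives $\ABL^\lambda\ge|\Omega|/\prod_i|E_i|^{c_i}$, and hence $\Gap_p\le\Gap_0$.

Next, the function $\phi(x)\coloneqq(1+x)\log(1+\frac1x)$ satisfies $|\phi'(x)|\le\frac1{x(1+x)}$. Since $\lambda_i\sim\lambda$, we obtain from \eqref{bt} that
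\begin{equation}\label{gauss}
\Gap_p\le-\lambda\log\kappa=\frac12\sum_ic_id_i\bigl(\phi(\lambda_i)-\phi(\lambda)\bigr)\lesssim\frac1{1+\lambda}=1-p.
\end{equation}
We also record that, on taking the $E_i$ to be the images of an ellipsoid and using \eqref{lieb},
\begin{equation}\label{ball}
\Gap_0\le\sum_ic_i\log\beta_{d_i}-\log\beta_d\lesssim1,
\end{equation}
where $\beta_n$ is the volume of the unit ball of $\R^n$.

It remains to prove the lower bound. If $\sigma=1$ then $\Gap_0=0$ by \eqref{ball}, so assume that $\sigma>1$. Let $\delta>\Gap_p$ and $\delta'\coloneqq\delta/(1-p)$. We must show that $\Gap_0\lesssim\delta'$, and by \eqref{ball} we may assume that $\delta'$ is small.

\subsection*{Step 1: a dual formulation}
We follow the proof of \eqref{bt}, keeping track of the loss in the arithmetic--geometric mean inequality as in \cite[Section 7]{BT}. Choose $f$, with $f_i\coloneqq(B_i)_*f$ and $N_i\coloneqq\|f_i\|_{p_i}\in(0,\infty)$, such that
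$$\|f\|_p^\lambda\ge e^{-\delta}\BL\prod_iN_i^{\theta_i\lambda}.$$
Set $u_i\coloneqq N_i^{\lambda_i-p_i}f_i^{p_i}$, so that $(\int u_i)^{c_i}=N_i^{\theta_i\lambda}$ and $u_i^{-1/\lambda_i}=N_i^{-p_i}f_i^{p_i-1}$. In the rest of this section a function on $\R^{d_i}$ is also regarded as a function on $\R^d$, by composition with $B_i$.

The function $\Phi\coloneqq\sum_i\theta_iu_i^{-1/\lambda_i}$ is finite almost everywhere on $\{f>0\}$, and $\int f\Phi=1$. H\"older's inequality applied to $f^p=(f\Phi)^p\Phi^{-p}$ gives $\|f\|_p^\lambda\le\int\Phi^{-\lambda}$. Put
$$w_i\coloneqq\frac{c_i}{\theta_i}\log u_i,\qquad U\coloneqq\prod_iu_i^{c_i},\qquad z_i\coloneqq\Bigl(\sum_j\theta_jw_j\Bigr)-w_i .$$
Where $U=0$ we have $\Phi^{-\lambda}=0$. Elsewhere $\sum_i\theta_iz_i=0$, and
$$\Phi^{-\lambda}=Ue^{-H},\qquad H\coloneqq\lambda\log\sum_i\theta_ie^{z_i/\lambda}\ge0.$$
By the power mean inequality, replacing $\lambda$ by $1+\lambda=\frac1{1-p}$ does not increase $H$. Using $e^z\ge1+z+\frac13\min(z^2,1)$, we deduce that
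\begin{equation}\label{H}
H\gtrsim(1-p)\min\bigl(1,\max_iz_i^2\bigr).
\end{equation}
By the choice of $f$ and \eqref{bl},
\begin{equation}\label{chain}
\int U\ge\int Ue^{-H}\ge e^{-\delta}\BL\prod_i\Bigl(\int u_i\Bigr)^{c_i}\ge e^{-\delta}\int U.
\end{equation}
Let $\mu$ and $\nu_i$ be the probability measures on $\R^d$ and $\R^{d_i}$ with densities proportional to $U$ and $u_i$. Then $\int(1-e^{-H})\,d\mu\le\delta$, so \eqref{H} gives
\begin{equation}\label{agree}
\int\min(1,|w_i-w_j|^2)\,d\mu\lesssim\delta'
\end{equation}
for all $i,j$. Also, \eqref{chain} and \eqref{bl} with $g_i=u_i\varphi_i$ give
\begin{equation}\label{hyper}
\int\prod_i\varphi_i^{c_i}\,d\mu\le e^\delta\prod_i\Bigl(\int\varphi_i\,d\nu_i\Bigr)^{c_i}
\end{equation}
for all bounded measurable $\varphi_i\ge0$ on $\R^{d_i}$.

\subsection*{Step 2: the $w_i$ are nearly constant}
Let $0\le\chi\le1$ be a function on $\R^{d_i}$ and let $0<s\le\frac12$. Apply \eqref{hyper} with $\varphi_i=1-s\chi$ and all other $\varphi_j=1$. Since $1-\frac{c_ix}{1-x}\le(1-x)^{c_i}\le1-c_ix$ for $0\le x<1$, we get
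\begin{equation}\label{transfer}
\int\chi\,d\nu_i\le\frac1{1-s}\int\chi\,d\mu+O(\delta/s).
\end{equation}

Let $w_0\in\R$ be a median of $w_1$ with respect to $\nu_1$, and set
$$\psi_i\coloneqq\min\bigl((w_i-w_0)_+,1\bigr),\qquad\psi\coloneqq\min_i\psi_i,\qquad\Lambda\coloneqq\max_i\int\psi_i^2\,d\nu_i.$$
H\"older's inequality gives $\int\psi_i^{2/\sigma}d\nu_i\le\Lambda^{1/\sigma}\nu_i(\psi_i>0)^{1-1/\sigma}$, and $\nu_1(\psi_1>0)\le\frac12$. So \eqref{hyper} with $\varphi_i=\psi_i^{2/\sigma}$ yields
$$\int\psi^2\,d\mu\le e^\delta\,2^{-c_1(1-1/\sigma)}\Lambda.$$
By \eqref{agree} we have $\int(\psi_i-\psi)^2d\mu\lesssim\delta'$, and therefore
$$\int\psi_i^2\,d\mu\le(1+s)\int\psi^2\,d\mu+O(\delta'/s).$$
Combining the last two displays with \eqref{transfer},
$$\Lambda\le\frac{1+s}{1-s}\,e^\delta\,2^{-c_1(1-1/\sigma)}\Lambda+O(\delta'/s).$$
As $\sigma>1$, the coefficient of $\Lambda$ on the right is below $1$ by a fixed amount once $s$ is a small constant and $\delta$ is small. Hence $\Lambda\lesssim\delta'$, and then $\int\psi_i^2\,d\mu\lesssim\delta'$. The same argument applies with $(w_0-w_i)_+$ in place of $(w_i-w_0)_+$, so
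\begin{equation}\label{flat}
\int\min(1,|w_i-w_0|^2)\,d\mu+\int\min(1,|w_i-w_0|^2)\,d\nu_i\lesssim\delta'.
\end{equation}

\subsection*{Step 3: passing to sets}
Let $E_i\coloneqq\{|w_i-w_0|\le1\}$. These sets have finite positive measure, and $\mu(\Omega)\ge1-O(\delta')$ by \eqref{flat}. Put $y_i\coloneqq\frac{\theta_i}{c_i}(w_i-w_0)$ and $\varphi_i^\pm\coloneqq1_{E_i}e^{\pm y_i}$. Then $u_i\varphi_i^-$ is a constant multiple of $1_{E_i}$, and so
$$\frac{|\Omega|}{\prod_i|E_i|^{c_i}}=\frac{\int U}{\prod_i(\int u_i)^{c_i}}\cdot\frac{\int\prod_i(\varphi_i^-)^{c_i}\,d\mu}{\prod_i(\int\varphi_i^-\,d\nu_i)^{c_i}}.$$
The first factor is at least $e^{-\delta}\BL$ by \eqref{chain}. By the Cauchy--Schwarz inequality,
$$\int\prod_i(\varphi_i^-)^{c_i}\,d\mu\cdot\int\prod_i(\varphi_i^+)^{c_i}\,d\mu\ge\mu(\Omega)^2.$$
Applying \eqref{hyper} to the $\varphi_i^+$, we see that the second factor is at least
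$$e^{-\delta}\mu(\Omega)^2\prod_i\Bigl(\int\varphi_i^+\,d\nu_i\int\varphi_i^-\,d\nu_i\Bigr)^{-c_i}.$$
Each bracket is at most $(\int_{E_i}\cosh y_i\,d\nu_i)^2$, which is at most $1+O(\delta')$ by \eqref{flat}. Thus $\BLset\ge(1-O(\delta'))\BL$, and Proposition \ref{compare} is proved.

\section{Boundary layers of near-extremal sets}\label{sec-layers}

Define the distance from $(\bB,\bc)$ to Finner data by
$$\rho\coloneqq\inf\Bigl\{\max_i\|P_i-Q_i\|:\ \bP\text{ a position of }\bB,\ \bQ\text{ a Finner tuple}\Bigr\},$$
with $\rho\coloneqq1$ if there is no Finner tuple for the exponents $\bc$. In all cases $\rho\le1$.

\begin{proposition}\label{rho-gap}
We have $\rho\lesssim\Gap_0$.
\end{proposition}

The guiding example is a box for a Finner datum. A point that leaves the box through a face violates the constraints $B_ix\in E_i$ for a set $S$ of indices with $c(S)=1$, and that face is parallel to $\ker B_i$ for every $i\in S$. We shall prove approximate versions of both facts for arbitrary near-extremal sets, with faces replaced by the thin layers that a translation pushes out of $\Omega$.

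Let $\delta>\Gap_0$. It suffices to show that $\rho\lesssim\delta$, so we may assume that $\delta$ is small. Choose sets $E_i$ with $|\Omega|\ge(1-\delta)\BL\prod_i|E_i|^{c_i}$. In this section we multiply the Lebesgue measures on $\R^{d_i}$ and $\R^d$ by constants, so that
$$|E_i|=1,\qquad\BL=1,\qquad1-\delta\le|\Omega|\le1.$$
Let $\gamma\in(0,1]$ be the least of the $c_i$ and the non-zero numbers $|c(S)-1|$. For $x,v\in\R^d$ put
$$\type(x)\coloneqq\{i:B_ix\notin E_i\},\qquad m(v)\coloneqq|\Omega\setminus(\Omega-v)|,\qquad L_i(v)\coloneqq E_i\setminus(E_i-B_iv).$$
The function $m$ is even, continuous and subadditive. It vanishes at $0$ and tends to $|\Omega|$ at infinity. Applying \eqref{bl} to the sets $E_j\setminus L_j(v)$ gives $1-\delta-m(v)\le(1-|L_i(v)|)^{c_i}\le1-c_i|L_i(v)|$, whence
\begin{equation}\label{L}
|L_i(v)|\le(m(v)+\delta)/\gamma.
\end{equation}

Our first lemma says that types of weight less than $1$ are rare, since otherwise we could profit by slightly enlarging the functions $1_{E_j}$.

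\begin{lemma}[Light types]\label{light}
Suppose that $0<c(T)<1$ and $t\ge\delta$, and that $F_j\subseteq\R^{d_j}$ has measure at most $t$ for each $j\in T$. Then the set
$$W\coloneqq\{x:\type(x)=T\text{ and }B_jx\in F_j\text{ for all }j\in T\}$$
has measure at most $2t(\delta/t)^\gamma$.
\end{lemma}

\begin{proof}
Let $s\coloneqq\delta/t\le1$. Apply \eqref{bl} with $g_j=1_{E_j}+s1_{F_j\setminus E_j}$ for $j\in T$ and $g_j=1_{E_j}$ otherwise. The integrand equals $1$ on $\Omega$ and $s^{c(T)}$ on $W$, so
$$1-\delta+s^{c(T)}|W|\le(1+\delta)^{c(T)}\le1+\delta.$$
Hence $|W|\le2ts^{1-c(T)}\le2ts^\gamma$.
\end{proof}

\begin{lemma}[Layers are parallel to kernels]\label{layers}
There are constants $K\ge1$ and $0<\eta<1$, depending only on $\bc$, for which the following holds when $\delta$ is small. Suppose that for every $S$ with $c(S)=1$ the vector $b\in\R^d$ has a decomposition
\begin{equation}\label{decomp}
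b=\sum_{i\in S}n_i,\qquad n_i\in\ker B_i,\qquad m(n_i)\le\eta.
\end{equation}
Then $m(b)\ne K\delta$.
\end{lemma}

\begin{proof}
Suppose that $m(b)=K\delta$, and put $t\coloneqq2K\delta/\gamma$. We may assume that $t\le1$ and $\delta\le\eta$. By \eqref{L} we have $|L_j(b)|\le t$ for all $j$. Divide $\Omega\setminus(\Omega-b)$ into the layers
$$A_S\coloneqq\{x\in\Omega:\type(x+b)=S\},\qquad S\ne\emptyset,$$
and note that
\begin{equation}\label{inL}
B_jx\in L_j(b)\quad\text{whenever }x\in A_S\text{ and }j\in S.
\end{equation}
We claim that
\begin{equation}\label{claim}
|A_S|\lesssim t\,(t^\gamma+K^{-\gamma}+\eta^\gamma)
\end{equation}
for every $S\neq\emptyset$, with an implied constant depending only on $\bc$. Since $\sum_S|A_S|=m(b)=\gamma t/2$, this gives a contradiction if we take $K$ large, $\eta$ small, and then $\delta$ small.

If $c(S)>1$, then \eqref{inL} and \eqref{bl} give $|A_S|\le t^{c(S)}\le t^{1+\gamma}$. If $c(S)<1$, then Lemma \ref{light} with $T=S$ and $F_j=L_j(b)+B_jb$ gives $|A_S+b|\le2tK^{-\gamma}$.

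Now let $c(S)=1$. We shall show that for any $i\in S$ and any $n\in\ker B_i$ with $m(n)\le\eta$,
\begin{equation}\label{invariant}
|A_S\setminus(A_S-n)|\lesssim t\,(K^{-\gamma}+\eta^\gamma).
\end{equation}
This implies \eqref{claim}. Indeed, $A_S\subseteq\Omega$ while $A_S+b$ is disjoint from $\Omega$, so by \eqref{decomp} and subadditivity,
$$|A_S|=|A_S\setminus(A_S-b)|\le\sum_{i\in S}|A_S\setminus(A_S-n_i)|.$$

To prove \eqref{invariant}, first discard those $x\in A_S$ for which some $j\notin S$ belongs to $\type(x+n)$ or to $\type(x+n+b)$. For such a $j$, both $B_jx$ and $B_j(x+b)$ lie in $E_j$, and so
$$B_jx\in L_j(n)\cup(L_j(n)-B_jb).$$
This set has measure at most $4\eta/\gamma$, by \eqref{L}. By \eqref{inL} and \eqref{bl}, the discarded points have measure at most $\sum_{j\notin S}t^{c(S)}(4\eta/\gamma)^{c_j}\lesssim t\eta^\gamma$.

For each remaining $x\in A_S$, both $\type(x+n)$ and $\type(x+n+b)$ are subsets of $S$. Because $B_in=0$, the first omits $i$ and the second contains $i$. We have $x+n\in A_S$ exactly when the first is empty and the second is $S$. So if $x+n\notin A_S$, one of the two is a non-empty proper subset $T$ of $S$, and then $0<c(T)<1$. For each such $T$ we use \eqref{inL} and apply Lemma \ref{light} twice: to the points $x+n$, with $F_j=L_j(b)+B_jn$, and to the points $x+n+b$, with $F_j=L_j(b)+B_j(n+b)$. It follows that these $x$ form a set of measure $O(tK^{-\gamma})$, which proves \eqref{invariant}.
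\end{proof}

\begin{proof}[Proof of Proposition \ref{rho-gap}]
We first choose a norm adapted to $\Omega$. As $K\delta<|\Omega|$, the set
$$\mathcal K\coloneqq\{v:m(sv)\le K\delta\text{ for all }|s|\le1\}$$
is a compact neighbourhood of the origin. Choose $v_1,\dots,v_d\in\mathcal K$ maximizing $|\det(v_1,\dots,v_d)|$, and put $\|\sum_ls_lv_l\|_*\coloneqq\max_l|s_l|$. By Cramer's rule, $\|v\|_*\le1$ on $\mathcal K$. By subadditivity,
$$m(n)\le\eta\quad\text{whenever}\quad\|n\|_*\le R\coloneqq\Bigl\lfloor\frac\eta{dK\delta}\Bigr\rfloor,$$
and $R\sim1/\delta$. For each $S$ with $c(S)=1$, form the Minkowski sum
$$\Gamma_S\coloneqq\sum_{i\in S}\{n\in\ker B_i:\|n\|_*\le R\},$$
which is compact, convex and symmetric. Let $\Gamma$ be the intersection of these sets, with $\Gamma=\R^d$ if there are none. By Lemma \ref{layers}, $m$ omits the value $K\delta$ on $\Gamma$. Since $\Gamma$ is convex and $m(0)=0$, we have $m<K\delta$ throughout $\Gamma$, and therefore $\Gamma\subseteq\mathcal K$.

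It follows that every $x$ with $\|x\|_*=2$ lies outside some $\Gamma_S$. There is then a linear functional $a$ with $a(x)>1$ and $|a|\le1$ on $\Gamma_S$. By compactness, finitely many such functionals suffice to give $\|x\|_*\le2\max_a|a(x)|$ for all $x$. In particular they span the dual space. Select $a_1,\dots,a_d$ among them with determinant of largest modulus, and let $S_1,\dots,S_d$ be the associated sets. A second use of Cramer's rule gives
$$\|x\|_*\le2d\max_l|a_l(x)|\le2d\,|gx|,\qquad gx\coloneqq(a_1(x),\dots,a_d(x)).$$

Let $\bP$ be the position of $\bB$ given by $g$, and let $e_1,\dots,e_d$ be the standard basis. For $i\in S_l$ and $n\in\ker B_i$ we have
$$|\langle e_l,gn\rangle|=|a_l(n)|\le\frac{\|n\|_*}R\le\frac{2d}R|gn|.$$
In other words $|(I-P_i)e_l|\le2d/R\lesssim\delta$. Let $Q_i$ be the orthogonal projection onto the span of $\{e_l:i\in S_l\}$. Then $\bQ$ is a Finner tuple, because $c(S_l)=1$ for each $l$, and $\|(I-P_i)Q_i\|\lesssim\delta$.

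For small $\delta$ this makes $P_i$ injective on $\ran Q_i$, so $\operatorname{rank}Q_i\le d_i$. Since $\sum_ic_i\operatorname{rank}Q_i=d=\sum_ic_id_i$, the ranks are all equal. For orthogonal projections of equal rank, $\|P_i-Q_i\|=\|(I-P_i)Q_i\|$, both being the sine of the largest principal angle between the ranges. Thus $\rho\lesssim\delta$.
\end{proof}

\section{Calculating the distance to Finner data}\label{sec-models}

What remains is finite-dimensional. For a position $\bP$ put
$$M(\bP)\coloneqq\sum_ic_iP_i-I.$$
Choose $U_i\colon\R^d\to\R^{d_i}$ with $U_i^*U_i=P_i$ and $U_iU_i^*=I$, and write $\BL(\bP)$ and $\BLset(\bP)$ for the constants of the datum $(\mathbf U,\bc)$. This datum arises from $(\bB,\bc)$ by linear changes of variables, which multiply $\BL$ and $\BLset$ by the same factor. So $\Gap_0$ may be computed in any position.

The first lemma is a version, for real exponents, of the weight margin bound of B\"urgisser, Franks, Garg, Oliveira, Walter and Wigderson \cite{BFGOWW}. The expansion used in its proof goes back to \cite{Barthe,BBCF}.

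\begin{lemma}\label{margin}
If $\|M(\bP)\|$ is small, then $\BL(\bP)\le1+O(\|M(\bP)\|)$.
\end{lemma}

\begin{proof}
Let $A>0$, and work in an orthonormal basis in which $A=\operatorname{diag}(e^{s_1},\dots,e^{s_d})$. By the Cauchy--Binet formula,
$$\det(U_iAU_i^*)=\sum_J\pi_i(J)e^{\langle s,1_J\rangle},$$
where $J$ runs over the $d_i$-element subsets of $\{1,\dots,d\}$ and $\pi_i(J)$ is the square of the corresponding minor of $U_i$. Evaluating and differentiating this identity at $s=0$ shows that $\pi_i$ is a probability measure, and that $\sum_J\pi_i(J)1_J$ is the diagonal of $P_i$. Let $\pi$ be the product measure on tuples $\bJ=(J_1,\dots,J_k)$, and put
$$\omega(\bJ)\coloneqq\sum_ic_i1_{J_i}-(1,\dots,1).$$
Then $\sum_\bJ\pi(\bJ)\omega(\bJ)$ is the diagonal of $M(\bP)$.

Among the measures $0\le\pi'\le\pi$ with $\sum_\bJ\pi'(\bJ)\omega(\bJ)=0$, take one of largest total mass $1-r$. If $r>0$, the convex hull of $\{\omega(\bJ):\pi'(\bJ)<\pi(\bJ)\}$ avoids the origin, since otherwise $\pi'$ could be increased. The vectors $\omega(\bJ)$ belong to a finite set determined by $d$ and $\bc$, so this hull is at distance $\gtrsim1$ from the origin. Consequently
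$$r\lesssim\Bigl|\sum_\bJ(\pi-\pi')(\bJ)\,\omega(\bJ)\Bigr|\lesssim\|M(\bP)\|.$$
By Jensen's inequality,
$$\det(U_iAU_i^*)\ge\sum_\bJ\pi'(\bJ)e^{\langle s,1_{J_i}\rangle}\ge(1-r)\exp\Bigl(\frac1{1-r}\sum_\bJ\pi'(\bJ)\langle s,1_{J_i}\rangle\Bigr).$$
Raising this to the power $c_i$ and multiplying gives $\prod_i\det(U_iAU_i^*)^{c_i}\ge(1-r)^\sigma\det A$. The lemma now follows from \eqref{lieb}.
\end{proof}

We next need a quantitative uniqueness statement of Kempf--Ness type \cite{KN}.

\begin{lemma}\label{unique}
Let $\bP,\bP'$ be positions of $\bB$ with $\|M(\bP)\|,\|M(\bP')\|\le\eps^2$. Then, after conjugating $\bP'$ by an orthogonal matrix, $\|P_i-P_i'\|\lesssim\eps$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small. There is an invertible $G$ with $\ran P_i'=G(\ran P_i)$ for all $i$. By the polar decomposition, after conjugating $\bP'$ we may take $G$ positive definite. We can then choose $U_i'=(U_iG^2U_i^*)^{-1/2}U_iG$. Applying \eqref{lieb} to $\mathbf U$ with $A=G$, and to $\mathbf U'$ with $A=G^{-2}$, gives
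$$\prod_i\det(U_iGU_i^*)^{c_i}\ge\frac{\det G}{\BL(\bP)^2},\qquad\prod_i\det(U_iG^2U_i^*)^{c_i/2}\le\BL(\bP')\det G.$$
Dividing, and using Lemma \ref{margin},
$$\prod_i\det(U_i'U_i^*)^{c_i}\ge\BL(\bP)^{-2}\BL(\bP')^{-1}\ge1-O(\eps^2).$$
The singular values of $U_i'U_i^*$ are the cosines of the principal angles between $\ran P_i$ and $\ran P_i'$. Hence $\det(U_i'U_i^*)\le(1-\|P_i-P_i'\|^2)^{1/2}$, and the claim follows.
\end{proof}

The next proposition justifies Definition \ref{model-def}. It is essentially known (compare \cite{CD,BGT}), but we shall need the construction.

\begin{proposition}\label{model}
A geometric model exists, and it is unique up to orthogonal conjugation.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{unique} and the compactness of the orthogonal group.

For existence, take a maximal chain $\{0\}=V_0\subsetneq\dots\subsetneq V_\ell=\R^d$ of critical subspaces. For each $j$ the induced maps $V_j/V_{j-1}\to B_iV_j/B_iV_{j-1}$ satisfy \eqref{fin}, and by maximality equality holds only for the zero space and the whole space. Such a datum is called \emph{simple}, and a simple datum has a geometric position \cite[Propositions 3.6 and 5.2]{BCCT}. (Indices with zero target play no role here, and are assigned the zero projection.)

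After a change of variables we may therefore write $V_j=W_1\oplus\dots\oplus W_j$ orthogonally, with the following property. If $K_i^{(j)}$ is the image of $V_j\cap\ker B_i$ in $W_j\cong V_j/V_{j-1}$, then the orthogonal projections $P_i^{(j)}$ on $W_j$ with kernels $K_i^{(j)}$ form a geometric tuple.

Let $g_t$ act on $W_j$ as multiplication by $t^j$. For $n\in V_j\cap\ker B_i$, the vector $t^{-j}g_tn$ tends to the $W_j$-component of $n$ as $t\to\infty$. Since $\sum_j\dim K_i^{(j)}=\dim\ker B_i$, it follows that $g_t(\ker B_i)\to\bigoplus_jK_i^{(j)}$. Thus
\begin{equation}\label{graded}
P_i\coloneqq P_i^{(1)}\oplus\dots\oplus P_i^{(\ell)}
\end{equation}
defines a geometric model.
\end{proof}

\begin{proposition}\label{rho-delta}
We have $\Gap_0\lesssim\rho$ and $\rho\sim\Delta$.
\end{proposition}

\begin{proof}
All three quantities are $O(1)$, by \eqref{ball}. So in proving each inequality we may assume that its right-hand side is small.

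For the first two inequalities below, let $\eps>\rho$ be small. Choose a position $\bP$ and a Finner tuple $\bQ$ with $\|P_i-Q_i\|\le\eps$ for all $i$; in particular $Q_i$ has rank $d_i$. We work in a common orthonormal eigenbasis $e_1,\dots,e_d$ of the $Q_i$, and put $S_l\coloneqq\{i:Q_ie_l=e_l\}$.

\emph{Proof that $\Gap_0\lesssim\rho$.} Lemma \ref{margin} gives $\BL(\bP)\le1+O(\eps)$. The set $E_i\coloneqq U_i[0,1]^d$ lies in the $O(\eps)$-neighbourhood of $U_iQ_i[0,1]^d$, which is the image of a unit $d_i$-cube under a contraction. Hence $|E_i|\le1+O(\eps)$. As $\bigcap_iU_i^{-1}E_i$ contains the unit cube, $\BLset(\bP)\ge1-O(\eps)$, and so $\Gap_0\lesssim\eps$.

\emph{Proof that $\Delta\lesssim\rho$.} In order to use Lemma \ref{unique}, we adjust $\bP$ so that $M$ becomes $O(\eps^2)$. Write $D_i\coloneqq P_i-Q_i$, so that $M\coloneqq M(\bP)=\sum_ic_iD_i$. From $P_i^2=P_i$ we get
$$D_i-Q_iD_i-D_iQ_i=D_i^2=O(\eps^2).$$
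If $S_l=S_{l'}$, the $(l,l')$ entry of the left side is $\pm(D_i)_{ll'}$, and hence $M_{ll'}=O(\eps^2)$. Define a symmetric matrix $Z=O(\eps)$ by
$$Z_{ll'}\coloneqq-\frac{M_{ll'}}{c(S_l\triangle S_{l'})}\quad\text{if }S_l\ne S_{l'},\qquad Z_{ll'}\coloneqq0\quad\text{otherwise}.$$
Let $\bP'$ be the position with $\ran P_i'=(I+Z)\ran P_i$. Expanding to first order,
\begin{align*}
P_i'&=P_i+(I-P_i)ZP_i+P_iZ(I-P_i)+O(\eps^2)\\
&=P_i+(I-Q_i)ZQ_i+Q_iZ(I-Q_i)+O(\eps^2).
\end{align*}
Therefore $M(\bP')_{ll'}=M_{ll'}+c(S_l\triangle S_{l'})Z_{ll'}+O(\eps^2)=O(\eps^2)$ for all $l,l'$. Apply Lemma \ref{unique} to $\bP'$ and to a position sufficiently close to the geometric model. We find that a conjugate of the model lies within $O(\eps)$ of $\bP'$, and hence of the commuting tuple $\bQ$. Thus $\Delta\lesssim\eps$.

\emph{Proof that $\rho\lesssim\Delta$.} Now let $\bP$ be the geometric model. We construct commuting orthogonal projections $Q_i=P_i+O(\Delta)$ one at a time. Given $Q_1,\dots,Q_{j-1}$, average the conjugates of $P_j$ under the finite group generated by the reflections $2Q_i-I$, $i<j$. The result is a symmetric matrix within $O(\Delta)$ of $P_j$ that commutes with $Q_1,\dots,Q_{j-1}$. Its eigenvalues lie within $O(\Delta)$ of $\{0,1\}$, and rounding them produces $Q_j$.

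The eigenvalues of $\sum_ic_iQ_i$ are $1+O(\Delta)$, and each is of the form $c(S)$. For small $\Delta$ they must all equal $1$, so $\bQ$ is a Finner tuple. As $\bP$ is a limit of positions, $\rho\lesssim\Delta$.
\end{proof}

Propositions \ref{rho-gap} and \ref{rho-delta} give $\Gap_0\sim\rho\sim\Delta$, which is Theorem \ref{main-set}. Theorem \ref{main} then follows from Proposition \ref{compare}.

\begin{proof}[Proof of Corollary \ref{crit}]
By the two theorems, each of (i), (ii) and (iii) says that $\Delta=0$. If (iv) holds, we may use that flag in \eqref{graded}. All the blocks are then one-dimensional, so the $P_i$ commute. Conversely, suppose that the projections \eqref{graded} commute. For each $j$ the $P_i^{(j)}$ then have a common eigenvector in $W_j$, and since $\sum_ic_iP_i^{(j)}=I$, this eigenvector spans a critical line. The datum on $W_j$ is simple, so $\dim W_j=1$, and (iv) follows.
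\end{proof}

\section{Improved constants for tomographic transforms}\label{sec-xray}

Let $1\le r\le d-1$. For an $r$-dimensional subspace $\pi\subset\R^d$ and $y\in\pi^\perp$, the $r$-plane transform is $Tf(\pi,y)\coloneqq\int_\pi f(x+y)\,dx$; for $r=1$ this is the X-ray transform. Norms of $Tf$ are taken with respect to the rotation-invariant probability measure in $\pi$ and Lebesgue measure in $y$. For $0<p<1$ define $q$ by $\frac1q-1=\frac d{d-r}(\frac1p-1)$, and let $\mathcal C_p$ be the largest constant such that
$$\|Tf\|_q\ge\mathcal C_p\|f\|_p\qquad\text{for all }f\ge0.$$
Bennett and Tao \cite[Section 8]{BT} proved that $\mathcal C_p\ge1$ by averaging adjoint Finner inequalities over rotations. Averaging a non-commuting datum instead shows that the constant $1$ is never optimal, and gives the true order of $\log\mathcal C_p$.

\begin{theorem}[Order of the best constant]
For all $0<p<1$ we have $\log\mathcal C_p\sim(1-p)^2/p$, with constants depending only on $d$.
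\end{theorem}

\begin{proof}
Let $P_1,\dots,P_k$, where $k=2\binom dr$, be the projections onto the $(d-r)$-dimensional coordinate subspaces of two orthonormal bases. We fix the bases so that these projections do not all commute. With $c_i=\frac d{k(d-r)}$ the tuple is geometric, so $\BL=1$ and $\Delta\sim1$. With $\theta_i=\frac1k$ we have $p_i=q$. By \eqref{abl} and the arithmetic--geometric mean inequality,
$$\|f\|_p^q\le\ABL^q\,\frac1k\sum_i\|(P_i)_*f\|_q^q .$$
Applying this to all rotations of $f$ and averaging gives $\|f\|_p\le\ABL\|Tf\|_q$. By Theorem \ref{main},
$$\log\mathcal C_p\ge\frac{1-p}p\Gap_p\gtrsim\frac{(1-p)^2}p.$$
In the other direction, the choice $f(x)=e^{-\pi|x|^2}$ gives $\mathcal C_p\le1/\kappa$, and $\log(1/\kappa)\lesssim(1-p)^2/p$ by \eqref{gauss}.
\end{proof}

\section{Open questions}\label{sec-q}

\begin{question}[Joint dependence on $\bB$ and $p$]\label{joint}
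Is $\Gap_p$ comparable to $\min(\sqrt{1-p}\,\Delta,\,1-p)$, uniformly in $\bB$ and $p$? Heuristically, smoothing the faces of a cube over a width $w\in[\Delta,1]$ costs $(1-p)w+\Delta^2/w$, and optimizing in $w$ leads to this expression. We have not proved it.
\end{question}

\begin{question}[Exact values]
Can $\ABL$ be evaluated in closed form for some datum with $\Delta>0$? Does $\Gap_p$ take exactly the same value for a datum and for its geometric model? Theorem \ref{main} shows that the two values are comparable for each fixed $p$.
\end{question}

\end{document}
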